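\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\PG}{\mathcal{P}_{\mathfrak{G}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Group Symmetry and Optimal Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariance matrix that is invariant under a group can be estimated by projecting the sample covariance onto the fixed point subspace. We determine the spectral norm error of this estimator, up to constant factors, for every compact group, every invariant covariance matrix and every sample size. We do so for Gaussian data and for the worst case over sub-Gaussian data with arbitrarily dependent coordinates. The two rates differ by one explicit additive term. We also find the minimax rates for both models in the spectral norm and, for permutation groups, in the $\ell_\infty$ norm. The main tool is a concentration inequality for sums of random matrices in which the logarithm of the dimension enters additively.
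\end{abstract}

\section{Introduction}

When samples are scarce relative to the dimension, accurate covariance estimation depends on structure in the model. One such structure is invariance under a known group $\G$ of orthogonal matrices:
\[
g\Sigma g^T=\Sigma\qquad\text{for all } g\in\G .
\]
Shah and Chandrasekaran \cite{SC} studied the estimator $\hat\Sigma=\PG(\Sigma^n)$ that averages the sample covariance $\Sigma^n$ over the group. Suppose that the irreducible representations occurring in $\R^p$ have dimensions $m_i$ and multiplicities $s_i$, for $i\in\I$. For Gaussian data with $\|\Sigma\|\le1$, their Theorem 3.1 gives spectral error $\delta\le 1$ from a number of samples of order
\begin{equation}\label{eq:SC}
\frac1{\delta^2}\Big(\max_i\frac{s_i}{m_i}+\frac{\log(e|\I|)}{\min_i m_i}\Big).
\end{equation}
The proof treats one sample as $m_i$ independent samples for the $i$th block.

It is asserted in \cite[Section 3]{SC} that the analysis carries over to sub-Gaussian vectors. A simple example shows the difficulty. The common variance of $p$ independent standard Gaussians can be estimated with error of order $(np)^{-1/2}$. Now multiply the whole vector by $0$ or $\sqrt2$ according to a fair coin. The vector is still exchangeable and sub-Gaussian, with the same covariance, but the error is of order $n^{-1/2}$. It is therefore unclear whether any of the gain from $m_i$ survives without independence.

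This paper makes three contributions. First, we find the order of $\Ex\|\hat\Sigma-\Sigma\|$ for each $\G$, $\Sigma$ and $n$, in both the Gaussian and the sub-Gaussian model (Theorem \ref{thm:main}). Second, we find the corresponding minimax rates (Theorem \ref{thm:minimax}). In particular, if $m_1\le m_2\le\cdots$, the optimal sample complexity over $\|\Sigma\|\le1$ for small $\delta$ is, up to constants and rounding,
\[
\frac1{\delta^2}\max_i\frac{s_i+\log i}{m_i}\quad\text{(Gaussian)},\qquad
\frac1{\delta^2}\Big(\max_i\frac{s_i}{m_i}+\log\Big(e\sum_i s_i\Big)\Big)\quad\text{(sub-Gaussian)}.
\]
Thus the ratio $s_i/m_i$ survives in full, at the price of an additive logarithm. Third, we find the minimax rates in the $\ell_\infty$ norm (Theorem \ref{thm:linf}). There the gain from large orbits does not extend to sub-Gaussian data.

We mention some related work. Invariant normal models were studied systematically by Andersson \cite{An}. Work after \cite{SC} treats robust estimation \cite{STW}, selection of the group \cite{GIKM}, and shrinkage under Frobenius loss \cite{Th}. For the trivial group our spectral rate is that of Koltchinskii and Lounici \cite{KL}. The Gaussian part of Theorem \ref{thm:main} is essentially their theorem combined with an estimate for a maximum of independent variables; a similar maximum over representations appears in \cite{BKMZ}.

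The main work lies in the sub-Gaussian part. The bounds of Youssef \cite{Yo} and Zhivotovskiy \cite{Zh} for sums of positive semidefinite matrices apply to each block, but for $\Sigma=I$ they require $n\gtrsim s_i$ and give no gain from $m_i$. Matrix Bernstein inequalities \cite{AW,Tr} do detect $s_i/m_i$, but multiply it by a logarithm, and their refinements in \cite{BvH} carry polylogarithmic remainder terms. We use the potential $\int_0^\theta\Tr e^{\tau H}d\tau$. It interpolates between the trace exponential of \cite{AW} and the resolvent barrier of Batson, Spielman and Srivastava \cite{BSS}, which Srivastava and Vershynin \cite{SV} brought to covariance estimation. A different combination of the two is used for sparsification in \cite{LS}.

Section \ref{sec:models} describes the models and the parameters that govern the rates. Section \ref{sec:rates} contains the main results, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

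\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_\infty$ for the spectral, Frobenius and maximum-entry norms of a matrix. The letters $c,C$ denote positive absolute constants that may change from line to line. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide only such constants. The $\eps_k$ are independent uniform signs, independent of everything else. We use the nondecreasing subadditive functions
\[
h(x)=\sqrt x+x,\qquad \bar h(x)=\min(1,\sqrt x).
\]

\section{Symmetric Models}\label{sec:models}

\subsection{Groups and block structure}
Let $\G$ be a compact group of orthogonal $p\times p$ matrices, for instance a permutation group. Put $\PG(M)=\int gMg^T\,dg$, with respect to Haar probability measure. Let $V_i=\R^{m_i}$, $i\in\I$, be the inequivalent real irreducible orthogonal representations that occur in $\R^p$, and let $s_i$ be their multiplicities. (The roles of $m_i$ and $s_i$ are as in the erratum to \cite{SC}.) Let $\mathcal H_i$ be the space of equivariant linear maps $U:V_i\to\R^p$, with inner product $\Tr(U^TU')/m_i$.

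The eigenspaces of an invariant symmetric matrix $\Sigma$ are invariant subspaces. Hence there are isometries $U_{ij}\in\mathcal H_i$, $1\le j\le s_i$, whose ranges decompose $\R^p$ orthogonally and which satisfy
\[
\Sigma U_{ij}=\lambda_{ij}U_{ij},\qquad \lambda_{i1}\ge\dots\ge\lambda_{is_i}.
\]
By Schur's lemma over $\R$ \cite[Section 13.2]{Se}, the equivariant maps $Q:V_i\to V_i$ form an algebra of dimension $d_i\in\{1,2,4\}$, and each $Q^TQ$ is scalar. So this algebra has an orthonormal basis $Q_1=I,\dots,Q_{d_i}$ of orthogonal matrices, and the maps $U_{ij}Q_u$ form an orthonormal basis of $\mathcal H_i$. For $x\in\R^p$, let $[x]_i$ be the $d_is_i\times m_i$ matrix with rows $x^TU_{ij}Q_u$.

\begin{lemma}\label{lem:block}
An invariant symmetric matrix acts on $\mathcal H_i$ by left multiplication, with the same set of eigenvalues as on the $i$th isotypic component of $\R^p$. The matrix of $\PG(xx^T)$ on $\mathcal H_i$ is $[x]_i[x]_i^T/m_i$.
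\end{lemma}
\begin{proof}
The construction above, applied to the given matrix, produces an eigenbasis of $\mathcal H_i$ and proves the first claim. For $U,U'\in\mathcal H_i$, equivariance gives $\Tr(U^TgMg^TU')=\Tr(U^TMU')$. Hence $\Tr(U^T\PG(xx^T)U')=\langle U^Tx,U'^Tx\rangle$, which is the second claim.
\end{proof}

\subsection{Parameters of interest}
For an invariant $\Sigma\succeq0$, let $\psi_i=\lambda_{i1}$ and $r_i=\sum_j\lambda_{ij}/\psi_i$ be the norm and effective rank of the $i$th block, with $r_i=1$ if $\psi_i=0$. Let $N=\sum_is_i$, and let $\mu_1\ge\dots\ge\mu_N$ list all the $\lambda_{ij}$.

\begin{definition}
The \emph{Gaussian rate} and the \emph{dependence term} are
\[
A_n(\Sigma)=\max_{\emptyset\ne S\subseteq\I}\ \min_{i\in S}\ \psi_i\,h\Big(\frac{r_i+\log|S|}{nm_i}\Big),\qquad
B_n(\Sigma)=\max_{k\le N}\ \mu_k\,\bar h\Big(\frac{\log(ek)}n\Big).
\]
We define $\bar A_n(\Sigma)$ like $A_n(\Sigma)$, with $\bar h$ in place of $h$.
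\end{definition}

Start with $S=\I$, give the label $\pi(i)=|S|$ to an index attaining the inner minimum, delete it from $S$, and repeat. This produces a bijection $\pi:\I\to\{1,\dots,|\I|\}$ with
\begin{equation}\label{eq:greedy}
\psi_i\,h\Big(\frac{r_i+\log\pi(i)}{nm_i}\Big)\le A_n(\Sigma)\qquad\text{for all }i.
\end{equation}
The same procedure works for $\bar h$ and $\bar A_n$.

\begin{definition}
Number $\I$ so that $m_1\le m_2\le\cdots$, and put
\[
\gamma=\max_i\frac{s_i+\log i}{m_i},\qquad \gamma'=\max_i\frac{s_i}{m_i}+\log(eN).
\]
For a permutation group, let $\kappa$ be the number of orbits on $\{1,\dots,p\}$ (\emph{node orbits}). Let $o_1\le o_2\le\cdots$ be the sizes of the orbits on ordered pairs, diagonal pairs included (\emph{edge orbits}), and put
\[
\omega=\max_l\frac{\log(el)}{o_l}.
\]
\end{definition}

\begin{example}\label{ex}
The following actions are transitive, so $\kappa=1$.
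\begin{enumerate}
\item \textbf{Cyclic group.} Here $s_i=1$ and $m_i\le2$. Thus $\gamma\asymp\gamma'\asymp\log p$ and $\omega\asymp(\log p)/p$.
\item \textbf{Translations and dilations of $\mathbb F_q^2$}, with $p=q^2$. Besides the constants there is one irreducible component of dimension $q-1$ for each of the $q+1$ directions, and these are inequivalent. Each direction also gives one edge orbit of size $p(q-1)$. Thus $\gamma\asymp1$, $\gamma'\asymp\log p$ and $\omega\asymp1/p$.
\item \textbf{$\mathrm{Sym}_k$ acting on itself}, with $p=k!$ and $k\ge5$. Here $s_i=m_i$, $\log|\I|\asymp\sqrt k$ and $N\ge\sqrt p$. All but two of the $m_i$ are at least $k-1$. Thus $\gamma\asymp1$ and $\gamma'\asymp k\log k$.
\end{enumerate}
\end{example}

\subsection{Sub-Gaussian covariance models}
A centered random vector $X$ with covariance $\Sigma$ is \emph{$K$-sub-Gaussian}, for $K\ge1$, if
\[
\Ex e^{\langle v,X\rangle}\le e^{K^2v^T\Sigma v/2}\qquad\text{for all }v\in\R^p.
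\]
We assume that $\Sigma$ is invariant. The law of $X$ need not be. Given independent copies $X_1,\dots,X_n$, put $\Sigma^n=n^{-1}\sum_kX_kX_k^T$ and $\hat\Sigma=\PG(\Sigma^n)$. By Lemma \ref{lem:block},
\begin{equation}\label{eq:Delta}
\|\hat\Sigma-\Sigma\|=\max_i\|\Delta_i\|,\qquad
\Delta_i=\frac1{nm_i}\sum_{k=1}^n\big([X_k]_i[X_k]_i^T-\Ex[X]_i[X]_i^T\big).
\end{equation}

Call a random $a\times m$ matrix $Y$ \emph{normalized} if $\Ex e^{\langle M,Y\rangle}\le e^{\|M\|_F^2/(2m)}$ for every $M$.

\begin{lemma}\label{lem:normalized}
Let $\lambda>0$. Any set of rows of $[X]_i$ with $\lambda_{ij}\le\lambda$, divided by $2K\sqrt{\lambda m_i}$, forms a normalized matrix.
\end{lemma}
\begin{proof}
The inner product of these rows with a matrix having rows $M_{ju}^T$ is $\langle v,X\rangle$, where $v=\sum_jU_{ij}\sum_uQ_uM_{ju}$. Since $d_i\le4$, we have $v^T\Sigma v\le4\lambda\|M\|_F^2$.
\end{proof}

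\section{Rates of convergence}\label{sec:rates}

\subsection{Spectral norm rates}
We need three lemmas. In each, $(Y_k,Z_k)$ are independent copies of a pair $(Y,Z)$ of normalized matrices of sizes $a\times m$ and $b\times m$. The matrices $Y$ and $Z$ may depend on each other in any way. We write
\[
E=\frac1n\sum_{k=1}^n\big(Y_kZ_k^T-\Ex YZ^T\big).
\]
The first two lemmas are standard.

\begin{lemma}\label{lem:crude}
For $l\ge1$ and $t\ge0$, with probability at least $1-e^{-t}$,
\[
\Big\|\sum_{k\le l}Y_kY_k^T\Big\|\le C\Big(l+\frac{a+t}m\Big).
\]
For $q\ge1$, the $L_q$ norms of $\|Y\|^2$ and $\|Y\|_F^2$ are at most $C(q+a/m)$ and $Cqa$ respectively.
\end{lemma}
\begin{proof}
For unit vectors $u,v$, the variable $\sqrt m\,u^T(Y_1,\dots,Y_l)v$ exceeds $x$ in modulus with probability at most $2e^{-x^2/2}$. A union bound over $1/4$-nets of sizes $9^a$ and $9^{lm}$ gives the tail bound. Integrating it with $l=1$ gives the first moment bound. Applying that bound to each row and summing gives the second.
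\end{proof}

\begin{lemma}\label{lem:gauss}
If $(Y,Z)$ is jointly Gaussian and $t\ge1$, then $\|E\|\le Ch\big(\frac{a+b+t}{nm}\big)$ with probability at least $1-Ce^{-t}$.
\end{lemma}
\begin{proof}
For unit $u,v$ we have $u^TYZ^Tv=|\xi_+|^2-|\xi_-|^2$, where $\xi_\pm=(Y^Tu\pm Z^Tv)/2$ is Gaussian with covariance at most $I/m$. So $u^TEv$ is a difference of two sums, each of $nm$ independent centered $\chi^2_1$ variables with weights in $[0,1/(nm)]$. Apply Bernstein's inequality and a union bound over nets.
\end{proof}

The next lemma is the key estimate. It is proved in Appendix \ref{app:key}.

\begin{lemma}\label{lem:key}
Let $D=(a+b)/m+\log(e\min(a,b))$. If $t\ge1$ and $D+t\le n$, then with probability at least $1-Ce^{-t}$,
\[
\|E\|\le C\sqrt{(D+t)/n}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\G$ be any compact group of orthogonal matrices, let $\Sigma\succeq0$ be invariant, and let $n\ge1$.
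\begin{enumerate}
\item[(a)] If $X$ is Gaussian, then $\Ex\|\hat\Sigma-\Sigma\|\asymp A_n(\Sigma)$.
\item[(b)] If $X$ is $K$-sub-Gaussian, then $\Ex\|\hat\Sigma-\Sigma\|\lesssim K^2(A_n(\Sigma)+B_n(\Sigma))$. Moreover, for $t\ge1$, with probability at least $1-Ce^{-t}$,
\[
\|\hat\Sigma-\Sigma\|\lesssim K^2\Big(A_n(\Sigma)+B_n(\Sigma)+\max_i\psi_i\,h\Big(\frac t{nm_i}\Big)+\|\Sigma\|\,\bar h\Big(\frac tn\Big)\Big).
\]
\item[(c)] There is a $\sqrt2$-sub-Gaussian $X$, with covariance $\Sigma$ and $\G$-invariant law, such that $\Ex\|\hat\Sigma-\Sigma\|\gtrsim A_n(\Sigma)+B_n(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are proved in Appendix \ref{app:lower}. For the upper bounds, fix $t\ge1$ and any bijection $\pi:\I\to\{1,\dots,|\I|\}$. We show that with probability at least $1-Ce^{-t}$, for all $i$,
\begin{equation}\label{eq:blockbound}
\|\Delta_i\|\lesssim K^2\psi_i\,h\Big(\frac{r_i+\log\pi(i)+t}{nm_i}\Big)+K^2\max_k\mu_k\,\bar h\Big(\frac{\log k+t}n\Big),
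\end{equation}
and that the last term can be omitted for Gaussian $X$. The tail bound then follows from \eqref{eq:greedy} and \eqref{eq:Delta}. Since $r_i\ge1$, integration over $t$ gives the bounds in expectation.

\emph{Decomposition into levels.} Assume $\|\Sigma\|=1$. Rows of $[X]_i$ with $\lambda_{ij}=0$ vanish. Say that a row has level $l\ge0$ if $4^{-l-1}<\lambda_{ij}\le4^{-l}$. Let $a_{il}$ be the number of rows of level $l$. We consider only pairs $(i,l)$ with $a_{il}>0$, and let $l_i$ be the least such $l$. Put $N_l=\#\{k:\mu_k>4^{-l-1}\}$, so that $a_{il}\le4N_l$.

By Lemma \ref{lem:normalized}, the $(l,l')$ block of $\Delta_i$ is $4K^22^{-l-l'}E_{ill'}$, where $E_{ill'}$ has the form of $E$ above with $(a,b,m)=(a_{il},a_{il'},m_i)$. Define
\[
x_{il}=\frac{a_{il}+t+2\log\pi(i)+l-l_i}{nm_i},\qquad
y_{ll'}=\frac{t+2\log N_{\min(l,l')}+|l-l'|}n .
\]
We claim that with probability at least $1-Ce^{-t}$, for all $i,l,l'$,
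\begin{equation}\label{eq:claim}
\|E_{ill'}\|\lesssim\sqrt{x_{il}}+\sqrt{x_{il'}}+\sqrt{x_{il}x_{il'}}+\bar h(y_{ll'}).
\end{equation}

\emph{Proof of the claim.} Apply Lemma \ref{lem:crude} to each level, with tail parameter $t+2\log\pi(i)+l-l_i$. The failure probabilities sum to at most $Ce^{-t}$. Since $\|\Ex YZ^T\|\le1$ for normalized matrices, Cauchy--Schwarz gives
\begin{equation}\label{eq:crude}
\|E_{ill'}\|\lesssim\sqrt{(1+x_{il})(1+x_{il'})}.
\end{equation}
Next apply Lemma \ref{lem:key}, with tail parameter $ny_{ll'}$, whenever its hypothesis holds. We have $D+ny_{ll'}\lesssim n(x_{il}+x_{il'}+y_{ll'})$. If the hypothesis holds, then $y_{ll'}\le1$ and we obtain \eqref{eq:claim}. If it fails, then $x_{il}+x_{il'}+y_{ll'}\ge c$, and \eqref{eq:claim} follows from \eqref{eq:crude}.

The failure probabilities in this step sum to at most $Ce^{-t}\sum_{(i,l)}N_l^{-2}$. Each pair $(i,l)$ contains an eigenvalue whose position $k$ in the list $(\mu_k)$ is at most $N_l$, and different pairs give different positions. So the last sum is at most $\sum_kk^{-2}$, and the claim is proved.

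For Gaussian $X$, use Lemma \ref{lem:gauss} in place of Lemma \ref{lem:key} when $x_{il}+x_{il'}\le1$, with tail parameter $t+2\log\pi(i)+(l-l_i)+(l'-l_i)$. Otherwise use \eqref{eq:crude}. This gives \eqref{eq:claim} without its last term.

\emph{Summation over levels.} The norm of a block matrix is at most the norm of the matrix of its block norms. After multiplication by $2^{-l-l'}$, each of the first three terms in \eqref{eq:claim} is a rank one matrix in $(l,l')$. Since
\[
\sum_l4^{-l}\lesssim\psi_i,\qquad \sum_l4^{-l}x_{il}\lesssim\psi_i\,\frac{r_i+\log\pi(i)+t}{nm_i},
\]
these three matrices contribute the first term of \eqref{eq:blockbound}. For $l\le l'$, the inequality $4^{-l}\le4\mu_{N_l}$ gives
\[
2^{-l-l'}\bar h(y_{ll'})\lesssim2^{-(l'-l)}\sqrt{1+l'-l}\ \mu_{N_l}\,\bar h\Big(\frac{\log N_l+t}n\Big).
\]
The norm of a symmetric matrix is at most its largest absolute row sum. So the fourth matrix contributes the second term of \eqref{eq:blockbound}.
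\end{proof}

We next compare $\hat\Sigma$ with arbitrary estimators. Let $\mathcal C(\Sigma)$ be the set of invariant $\Sigma'\succeq0$ such that $\lambda_{ij}(\Sigma')\le\lambda_{ij}(\Sigma)$ for all $i,j$. The \emph{minimax risk} over a family of laws is the infimum, over all estimators based on $n$ samples, of the largest expected error. In minimax statements about $K$-sub-Gaussian laws we assume $K\ge\sqrt2$, and ``of order $R$'' means between $cR$ and $CK^2R$. For Gaussian laws it means between $cR$ and $CR$.

\begin{theorem}\label{thm:minimax}
Over laws with covariance in $\mathcal C(\Sigma)$, the minimax risk in spectral norm is of order $\bar A_n(\Sigma)$ for Gaussian laws, and of order $\bar A_n(\Sigma)+B_n(\Sigma)$ for $K$-sub-Gaussian laws.
\end{theorem}
\begin{proof}
Choose $\pi$ as in \eqref{eq:greedy}, for $\bar h$ and $\bar A_n(\Sigma)$. On each isotypic component with $r_i+\log\pi(i)>nm_i$, estimate by zero. The error there is at most $\psi_i\le\bar A_n(\Sigma)$. On the other components use $\hat\Sigma$ and apply \eqref{eq:blockbound}. Its right side is nondecreasing in every $\lambda_{ij}$, and $h\le2\bar h$ on $[0,1]$. This gives the upper bounds. The lower bounds are proved in Appendix \ref{app:lower}.
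\end{proof}

\begin{corollary}\label{cor}
Over invariant covariance matrices with $\|\Sigma\|\le\psi$, the minimax risk in spectral norm is of order $\psi\bar h(\gamma/n)$ for Gaussian laws and $\psi\bar h(\gamma'/n)$ for $K$-sub-Gaussian laws. The estimator $\hat\Sigma$ attains these rates for $n\ge\gamma$ and $n\ge\gamma'$ respectively.
\end{corollary}
\begin{proof}
The class is $\mathcal C(\psi I)$, and $B_n(\psi I)=\psi\bar h(\log(eN)/n)$. Also $\max_S\min_{i\in S}(s_i+\log|S|)/m_i$ lies between $\gamma/2$ and $\gamma$. For the upper bound take the largest $i\in S$. For the lower bound take $S=\{i\}$ and $S=\{1,\dots,i\}$. Finally $\gamma\le\gamma'\le\gamma+\log(eN)$. Now apply Theorems \ref{thm:main} and \ref{thm:minimax}.
\end{proof}

\begin{remark}
For the three groups of Example \ref{ex}, the bound \eqref{eq:SC} is $\delta^{-2}$ times $\log p$, $\log p$ and $\sqrt k$. The true Gaussian factors are $\log p$, $1$ and $1$. The true sub-Gaussian factors are $\log p$, $\log p$ and $k\log k$. The third example shows that \eqref{eq:SC} fails for sub-Gaussian data, whatever estimator is used. On the other hand, Theorem \ref{thm:main}(b) with $t\asymp\log p$ shows that the weaker sample complexity $\delta^{-2}(\max_is_i/m_i+\log p)$, which \cite[Corollary 3.1]{SC} gives for permutation groups, does hold for sub-Gaussian data.
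\end{remark}

\begin{remark}
Sub-Gaussian moment growth cannot be relaxed in Theorem \ref{thm:main}(b). Let $\varphi\ge1$ increase to infinity, however slowly, and fix an integer $b\ge1$. Choose $k$ with $\varphi(k)^2\ge b$, and put $m=bk$ and $s=m^2$. Let signed permutations act on the columns of $\R^{s\times m}$, so that $\gamma'\asymp m$. Take $X=\sqrt b\,GO$, where $G$ is an $s\times k$ standard Gaussian matrix and $O$ consists of $k$ rows of an independent Haar orthogonal $m\times m$ matrix. Then $\Sigma=I$.

For a unit vector $v$, the $L_q$ norm of $|Ov|^2$ is at most $\min(1,C(k+q)/m)$. Conditioning on $O$, we find for $\|M\|_F=1$ and $q\ge2$ that
\[
\|\langle M,X\rangle\|_{L_q}\lesssim\sqrt{q\min(b,1+q/k)}\lesssim\varphi(q)\sqrt q .
\]
Yet $\sum_{l\le n}X_lX_l^T$ has rank at most $nk$. So $\|\hat\Sigma-I\|\ge1$ for all $n<bm\asymp b\gamma'$, and $b$ is arbitrary.
\end{remark}

\subsection{$\ell_\infty$ norm rates}

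\begin{theorem}\label{thm:linf}
Let $\G$ be a permutation group. Over invariant covariance matrices with $\|\Sigma\|\le\psi$, the minimax risk in the $\ell_\infty$ norm is of order $\psi\bar h(\omega/n)$ for Gaussian laws and $\psi\bar h(\log(e\kappa)/n)$ for $K$-sub-Gaussian laws. The estimator $\hat\Sigma$ attains these rates for $n\ge\omega$ and $n\ge\log(e\kappa)$ respectively.
\end{theorem}

\noindent See Appendix \ref{app:linf} for the proof.

\begin{remark}
The Gaussian $\ell_\infty$ sample complexity in \cite{SC} is of order $\delta^{-2}(\log p)/o_1$. We always have $\omega\le\log(ep^2)/o_1$, and for the second group in Example \ref{ex} the logarithm disappears. For sub-Gaussian laws only the number of node orbits matters. In particular the risk is of order $\psi/\sqrt n$ for every transitive group.
\end{remark}

\section{Conclusion}\label{sec:conc}
We have determined how much a known symmetry reduces the cost of covariance estimation. In the spectral norm, the reduction from $s_i$ to $s_i/m_i$ holds for all sub-Gaussian laws, and dependence between coordinates costs the additive term $B_n(\Sigma)$. In the $\ell_\infty$ norm, Gaussian laws gain from the sizes of the orbits, while general sub-Gaussian laws gain only from having few node orbits. We have not optimized the absolute constants or the dependence on $K$.

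\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

Besides symmetrization and contraction \cite[Lemma 6.3, Theorem 4.12]{LT}, we use three known inequalities.
\begin{itemize}
\item \emph{Hoffmann-J{\o}rgensen} \cite[Proposition 6.8]{LT}. If the $\xi_k$ are independent symmetric random vectors and $\Prob(\|\sum\xi_k\|>t_0)\le1/24$, then $\Ex\|\sum\xi_k\|\lesssim t_0+\Ex\max_k\|\xi_k\|$.
\item \emph{Ball--Carlen--Lieb} \cite{BCL}. For the Schatten norm of order $q\ge2$ and fixed matrices $M,M'$, we have $\Ex\|M+\eps M'\|_q^2\le\|M\|_q^2+(q-1)\|M'\|_q^2$.
\item \emph{Talagrand} (see \cite{Bo}). Let $\Gamma=\sup_f|\sum_{k\le n}(f(\xi_k)-\Ex f(\xi_k))|$, for i.i.d.\ $\xi_k$ and a countable class with $|f|\le\rho$ and $\Ex f^2\le v$. Then $\Gamma\lesssim\Ex\Gamma+\sqrt{nvt}+\rho t$ with probability at least $1-e^{-t}$.
\end{itemize}

In the next two lemmas, $Y$ is a normalized $s\times m$ matrix and $W=YY^T$. For a fixed symmetric $s\times s$ matrix $H$ and $\theta>0$, define
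\[
z(\tau)=\Tr e^{\tau H},\qquad \Phi(H)=\int_0^\theta z(\tau)\,d\tau,\qquad \Psi(H)=\int_0^\theta\tau z(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:words}
Let $q\ge1$ be an integer, let $\tau_1,\dots,\tau_q\ge0$, and write $\tau_S=\sum_{j\in S}\tau_j$. Then
\[
\Ex\big|\Tr(We^{\tau_1H}\cdots We^{\tau_qH})\big|\le C^q\sum_{\emptyset\ne S\subseteq\{1,\dots,q\}}q^{|S|}\,z(\tau_S)\prod_{j\notin S}\frac{z(\tau_j)}m .
\]
\end{lemma}
\begin{proof}
Order an orthonormal eigenbasis of $H$ by decreasing eigenvalue, and let $P_k$ project onto its first $k$ vectors. We first show that
\begin{equation}\label{eq:proj}
\Ex\big|\Tr(WP_{k_1}\cdots WP_{k_q})\big|\le C^q\sum_{S\ne\emptyset}q^{|S|}\Tr\Big(\prod_{j\in S}P_{k_j}\Big)\prod_{j\notin S}\frac{\Tr P_{k_j}}m .
\end{equation}
By cyclicity we may assume that $k_1$ is the smallest index. The trace on the left equals $\Tr\prod_j(Y^TP_{k_j}Y)$, so its modulus is at most $\|P_{k_1}Y\|_F^2\prod_{j\ge2}\|P_{k_j}Y\|^2$. In the eigenbasis, the first $k$ rows of $Y$ form a normalized $k\times m$ matrix. H\"older's inequality and Lemma \ref{lem:crude} therefore bound the expectation by
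\[
C^q\,qk_1\prod_{j\ge2}\Big(q+\frac{k_j}m\Big)=C^q\sum_{S\ni1}q^{|S|}k_1\prod_{j\notin S}\frac{k_j}m .
\]
The projections are nested, so $k_1=\Tr\prod_{j\in S}P_{k_j}$ whenever $1\in S$. This proves \eqref{eq:proj}.

Each $e^{\tau_jH}$ is a nonnegative linear combination of $P_1,\dots,P_s$, and the right side of \eqref{eq:proj} is linear in each $P_{k_j}$. The lemma follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:step}
There are absolute constants $c_0,C_0>0$ such that, if $\theta\le c_0$ and $\Phi(H)\le m\theta$, then
\[
\Ex\,\Phi(H+\eps W-C_0\theta I)\le\Phi(H).
\]
\end{lemma}
\begin{proof}
We have $\frac d{dx}\Phi(H+xW)=\int_0^\theta\tau\Tr(We^{\tau(H+xW)})\,d\tau$. Expand the exponential in its Dyson series, which converges absolutely for every $W$, and integrate in $x$. This gives
\begin{equation}\label{eq:dyson}
\Phi(H+\eps W)=\Phi(H)+\sum_{q\ge1}\frac{\eps^q}q\int_{\Omega_q}(\tau_1+\dots+\tau_q)\Tr(We^{\tau_1H}\cdots We^{\tau_qH})\,d\tau,
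\end{equation}
where $\Omega_q=\{\tau\in[0,\infty)^q:\sum_j\tau_j\le\theta\}$. The term $q=1$ has mean zero.

For $q\ge2$ apply Lemma \ref{lem:words}, and fix $S$ with $|S|=k$. Integrating over $(\tau_j)_{j\in S}$ with $\tau_S$ fixed produces the factor $\tau_S^{k-1}/(k-1)!\le\theta^{k-1}/(k-1)!$. There remain $q-k+1$ variables, namely $\tau_S$ and $(\tau_j)_{j\notin S}$. Letting each range over all of $[0,\theta]$, we obtain
\begin{align*}
\int_{\Omega_q}\Big(\sum_j\tau_j\Big)z(\tau_S)\prod_{j\notin S}\frac{z(\tau_j)}m\,d\tau
&\le\frac{\theta^{k-1}}{(k-1)!}\,(q-k+1)\,\Psi(H)\Big(\frac{\Phi(H)}m\Big)^{q-k}\\
&\le\frac{q\,\theta^{q-1}}{(k-1)!}\,\Psi(H).
\end{align*}
There are fewer than $2^q$ sets $S$, and $q^k/(k-1)!\le qe^q$. So the $q$th term of \eqref{eq:dyson} has expected modulus at most $C_1^q\theta^{q-1}\Psi(H)$, for an absolute constant $C_1$. With $c_0=1/(2C_1)$ and $C_0=2C_1^2$, summation over $q\ge2$ gives
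\[
\Ex\,\Phi(H+\eps W)\le\Phi(H)+C_0\theta\,\Psi(H)\le\Phi(H+C_0\theta I).
\]
The last step uses $1+x\le e^x$. Now replace $H$ by $H-C_0\theta I$, which also satisfies the hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By transposition assume $a\le b$. Put $F_k=Y_kZ_k^T$ and $G_k=\sum_{l\le k}\eps_lF_l$. We first prove that
\begin{equation}\label{eq:mean}
\Ex\|G_n\|\lesssim\sqrt{nD}.
\end{equation}

\emph{The case $m\le a$.} Stack $Y_k$ on top of $Z_k$ and divide by $\sqrt2$. By Cauchy--Schwarz, the resulting matrix $\tilde Y_k$ is normalized. It has $s=a+b$ rows, and $F_k/2$ is a submatrix of $W_k=\tilde Y_k\tilde Y_k^T$. Set
\[
\theta=c_0\sqrt{D/n},\qquad u=\frac{48s}{m\theta},\qquad H_k=\sum_{l\le k}\eps_lW_l-(u+kC_0\theta)I .
\]
The sequence $\min(\Phi(H_k),m\theta)$ is a supermartingale. This follows from Lemma \ref{lem:step} when $\Phi(H_k)\le m\theta$, and is trivial otherwise. Since $\Phi(H_0)\le s/u=m\theta/48$, we have $\Phi(H_n)<m\theta$ with probability at least $47/48$.

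If $x=\lambda_{\max}(H_n)\ge0$, then $\Phi(H_n)\ge(\theta/2)e^{\theta x/2}$. Hence on this event
\[
\lambda_{\max}\Big(\sum_k\eps_kW_k\Big)\le\frac{48s}{m\theta}+C_0n\theta+\frac{2\log(2m)}\theta\lesssim\sqrt{nD},
\]
where we used $m\le a$. By symmetry, $\|\sum_k\eps_kW_k\|\lesssim\sqrt{nD}$ with probability at least $23/24$. Lemma \ref{lem:crude} gives $\Ex\max_k\|W_k\|\lesssim s/m+\log(en)\lesssim\sqrt{nD}$, because $1\le D\le n$. The Hoffmann-J{\o}rgensen inequality yields \eqref{eq:mean}.

\emph{The case $a<m$.} Let $\sigma^2=\Ex\|G_n\|^2$, and write
\[
G_nG_n^T=\sum_kF_kF_k^T+M+M^T,\qquad M=\sum_k\eps_kF_kG_{k-1}^T .
\]
By Lemma \ref{lem:crude} and Cauchy--Schwarz, $\Ex\|F_k\|^2\lesssim1+b/m\le D$. Given $G_{k-1}$, choose a $b\times a$ matrix $Q$ with orthonormal columns whose range contains that of $G_{k-1}^T$. Then
\[
\|F_kG_{k-1}^T\|\le\|Y_k\|\,\|Q^TZ_k\|\,\|G_{k-1}\| .
\]
Conditionally on $G_{k-1}$, both $Y_k$ and $Q^TZ_k$ are normalized with $a<m$ rows. Their norms therefore have bounded fourth moments, and $\Ex\|F_kG_{k-1}^T\|^2\lesssim\Ex\|G_{k-1}\|^2\le\sigma^2$.

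For $q=2+\log a$ we have $\|\cdot\|\le\|\cdot\|_q\le e\|\cdot\|$ on $a\times a$ matrices. Applying the Ball--Carlen--Lieb inequality to $\eps_n,\eps_{n-1},\dots,\eps_1$ in turn gives $\Ex\|M\|^2\lesssim qn\sigma^2$. Thus $\sigma^2\lesssim nD+\sigma\sqrt{nD}$, which proves \eqref{eq:mean}.

\emph{The tail bound.} We treat small and large values separately, as in \cite{ALPT}. Let $\rho=\sqrt{n/t}$, and let $\chi(x)=\max(-\rho,\min(x,\rho))$. For unit vectors $u,v$ put $f_k=u^TF_kv$. Lemma \ref{lem:crude}, applied to the rows $u^TY$ and $v^TZ$, gives $\Ex f_k^2\le C$. By symmetrization and contraction,
\[
\Gamma=\sup_{u,v}\Big|\sum_k\big(\chi(f_k)-\Ex\chi(f_k)\big)\Big|
\]
has mean at most $4\Ex\|G_n\|$. By \eqref{eq:mean} and Talagrand's inequality, $\Gamma\lesssim\sqrt{n(D+t)}$ with probability at least $1-e^{-t}$.

For the remainder, we have $2|f_k-\chi(f_k)|\le(|Y_k^Tu|^2-\rho)_++(|Z_k^Tv|^2-\rho)_+$. Define
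\[
R_Y=\sup_u\sum_k(|Y_k^Tu|^2-\rho)_+=\max_{S\subseteq\{1,\dots,n\}}\Big(\Big\|\sum_{k\in S}Y_kY_k^T\Big\|-\rho|S|\Big),
\]
and define $R_Z$ likewise. Then $n\|E\|\le\Gamma+R_Y+R_Z+\Ex R_Y+\Ex R_Z$. By Lemma \ref{lem:crude}, $\Ex\exp(c\|\sum_{k\in S}Y_kY_k^T\|)\le2e^{|S|+a/m}$. Summing over $S$ gives
\[
\Ex e^{cR_Y}\le2e^{a/m}(1+e^{1-c\rho})^n\le2e^{a/m+Ct},
\]
since $ne^{-c\rho}\lesssim n/\rho^2=t$. So $R_Y\lesssim D+t$, both in expectation and with probability at least $1-e^{-t}$. The same holds for $R_Z$. As $D+t\le\sqrt{n(D+t)}$, the lemma follows.
\end{proof}

\section{Spectral norm lower bounds}\label{app:lower}

Write $\nu_i=nm_i$. For Gaussian $X$, the vectors $U_{ij}^TX\sim\mathcal N(0,\lambda_{ij}I)$ are independent.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(a)]
Consider the principal submatrix of $\Delta_i$ indexed by the maps $U_{ij}Q_1$. It is the error of the sample covariance of $\nu_i$ independent $\mathcal N(0,\diag(\lambda_{ij})_j)$ vectors. By \cite[Theorem 4]{KL}, its expected norm is of order $\psi_ih(r_i/\nu_i)$. Since $h$ is subadditive, it remains to show that
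\[
\Ex\|\hat\Sigma-\Sigma\|\gtrsim\min_{i\in S}\psi_ih(L/\nu_i)\qquad\text{for every $S$, where }L=\log|S| .
\]

The first diagonal entries $\xi_i$ of the $\Delta_i$ are independent, with the laws of $\psi_i(\chi^2_{\nu_i}/\nu_i-1)$. For an independent copy $\xi_i'$, the difference $\xi_i-\xi_i'$ has the law of $2\psi_i|g|\zeta/\nu_i$, where $g\in\R^{\nu_i}$ and $\zeta\in\R$ are independent standard Gaussians. Each of the events $\zeta^2\ge L/2$ and $|g|^2\ge\max(\nu_i,L)/2$ has probability at least $ce^{-L/2}$. So $|\xi_i-\xi_i'|\ge\psi_ih(L/\nu_i)/2$ with probability at least $c/|S|$. By independence this occurs for some $i\in S$ with probability at least $c$. Finally, $\Ex\max_i|\xi_i-\xi_i'|\le2\Ex\|\hat\Sigma-\Sigma\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
If $A_n\ge B_n$, take $X$ Gaussian. Otherwise relabel the $U_{ij}$ as $U_1,\dots,U_N$ in the order of the $\mu_\alpha$, and take
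\[
X=\sum_\alpha\sqrt{2\mu_\alpha}\,\eta_\alpha U_\alpha g_\alpha .
\]
Here the $g_\alpha$ are standard Gaussian vectors, the $\eta_\alpha$ are uniform on $\{0,1\}$, and all are independent. This law is invariant and $\sqrt2$-sub-Gaussian, with covariance $\Sigma$. Take diagonal entries in \eqref{eq:Delta} and average over the Gaussians. By Jensen's inequality, for every $k$,
\[
\Ex\|\hat\Sigma-\Sigma\|\ge\mu_k\,\Ex\max_{\alpha\le k}\Big|\frac1n\sum_{l\le n}\eps_{\alpha l}\Big|\gtrsim\mu_k\,\bar h\Big(\frac{\log(ek)}n\Big).
\]
To see the last step, split each sum into $b=\min(n,1+\lfloor\log_2k\rfloor)$ parts of nearly equal length. With probability at least $1-1/e$, all $b$ parts have the same sign for some $\alpha$, where a zero part is given a random sign. The moduli of the parts are independent of the signs, and each has mean of order $\sqrt{n/b}$.
\end{proof}

For the minimax bounds we recall two facts from \cite[Chapter 2]{Ts}. Divergence means Kullback--Leibler divergence between laws of the whole sample.
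\begin{itemize}
\item \emph{Fano's method.} Suppose that $P_0,\dots,P_M$, $M\ge1$, have parameters at pairwise distance at least $\delta$. If each $P_j$ has divergence at most $c\log(eM)$ from $P_0$, for a small absolute $c$, then the minimax risk is $\gtrsim\delta$.
\item \emph{Assouad's method.} Suppose that laws $P_\sigma$ are indexed by sign vectors, and that the parameters of $P_\sigma$ and $P_{\sigma'}$ are at distance at least $\sum_{j:\sigma_j\ne\sigma_j'}\delta_j$. If changing one sign gives divergence at most $2$, then the minimax risk is $\gtrsim\sum_j\delta_j$.
\end{itemize}
We also use that the divergence of $\mathcal N(0,I+F)$ from $\mathcal N(0,I)$ is at most $\|F\|_F^2$ per sample when $\|F\|\le1/2$.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:minimax}]
By subadditivity of $\bar h$, it suffices to treat three terms separately. Indices with $\psi_i=0$ may be ignored.

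\emph{The term $\log|S|$.} Compare the Gaussian law with covariance $\Sigma/2$ to those with covariances
\[
\tfrac12(\Sigma+\delta_i\psi_iU_{i1}U_{i1}^T),\qquad \delta_i=c\,\bar h(\log(e|S|)/\nu_i),\qquad i\in S .
\]
These matrices lie in $\mathcal C(\Sigma)$, and the divergences are at most $\nu_i\delta_i^2$. Fano's method gives the lower bound $c\min_{i\in S}\psi_i\bar h(\log(e|S|)/\nu_i)$.

\emph{The term $r_i$.} Fix $i$ and drop it from the notation. If $r<2$, the previous bound with $S=\{i\}$ suffices. Otherwise put $\beta=\max(\nu,r)^{-1/2}$ and
\[
w_\sigma=\beta\sum_{j\ge2}\sigma_j\sqrt{\lambda_j/\lambda_1}\,e_j,\qquad
M_\sigma=\tfrac14(I+w_\sigma e_1^T)\diag(\lambda_j)(I+w_\sigma e_1^T)^T .
\]
All the $w_\sigma$ have length $w=\beta\sqrt{r-1}\le1$. So the $j$th eigenvalue of $M_\sigma$ is at most $\lambda_j$, and $\Sigma_\sigma=\sum_{j,k}(M_\sigma)_{jk}U_jU_k^T$ lies in $\mathcal C(\Sigma)$.

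A Gaussian sample with covariance $\Sigma_\sigma$ amounts to $\nu$ independent draws of $\xi\sim\mathcal N(0,M_\sigma)$. Here $\xi_1=\frac12\sqrt{\lambda_1}g_1$ and $\xi_j=(w_\sigma)_j\xi_1+\frac12\sqrt{\lambda_j}g_j$ for $j\ge2$, with independent standard Gaussians $g_j$. Changing one sign therefore gives divergence at most $2\nu\beta^2\le2$. Since $M_\sigma e_1=\lambda_1(e_1+w_\sigma)/4$,
\[
\|\Sigma_\sigma-\Sigma_{\sigma'}\|\ge\frac{\lambda_1}4|w_\sigma-w_{\sigma'}|\ge\frac{\lambda_1}{8w}|w_\sigma-w_{\sigma'}|^2 .
\]
Assouad's method gives the lower bound $c\lambda_1w\gtrsim\psi_i\bar h(r_i/\nu_i)$.

\emph{The term $B_n$.} In the notation of the proof of Theorem \ref{thm:main}(c), take $X=\sqrt{\mu_k}\sum_{\alpha\le k}\eta_\alpha U_\alpha g_\alpha$. Under $P_0$ all the $\eta_\alpha$ have mean $1/2$. Under $P_\alpha$ the mean of $\eta_\alpha$ alone is raised by $\delta=c\bar h(\log(ek)/n)$. These laws are $\sqrt2$-sub-Gaussian. Their covariances lie in $\mathcal C(\Sigma)$ and are $\mu_k\delta$ apart. The divergences are at most $4n\delta^2$, even if the $\eta_\alpha$ are observed. Fano's method gives the lower bound $c\mu_k\delta$.
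\end{proof}

\section{$\ell_\infty$ rates}\label{app:linf}

We prove Theorem \ref{thm:linf}, with $\psi=1$. The zero estimator has error at most $1$, so upper bounds are needed only in the stated ranges of $n$.

Let $T_1,\dots,T_\kappa$ be the node orbits, with sizes $p_1\le\dots\le p_\kappa$. An edge orbit $\orb\subseteq T_a\times T_b$ is a biregular bipartite graph. Hence $|\orb|\ge\max(p_a,p_b)$, and $T_a\times T_b$ contains at most $\min(p_a,p_b)$ edge orbits. The indicator matrix $J_\orb$ has norm $|\orb|/\sqrt{p_ap_b}$. The diagonal of each $T_a$ is an edge orbit, so $o_b\le p_b$ and
\begin{equation}\label{eq:Lb}
L_b:=\log(eb)\le\omega p_b .
\end{equation}
We write $\Sigma_\orb$ and $\hat\Sigma_\orb=\langle J_\orb,\Sigma^n\rangle/|\orb|$ for the common entries of $\Sigma$ and $\hat\Sigma$ on $\orb$.

\begin{proof}[Gaussian upper bound]
Let $R=\sqrt{\omega/n}\le1$ and $t\ge1$. We show that $\|\hat\Sigma-\Sigma\|_\infty\le CtR$ with probability at least $1-Ce^{-t}$. By symmetry it is enough to consider $\orb\subseteq T_a\times T_b$ with $a\le b$.

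Suppose first that $L_b\le np_a$. By \eqref{eq:Lb}, $nR\sqrt{p_ap_b}\ge\sqrt{np_aL_b}\ge\max(L_b,\sqrt{p_a})$. The matrix $J_\orb/|\orb|$ has Frobenius norm $|\orb|^{-1/2}$ and spectral norm $(p_ap_b)^{-1/2}$. Bernstein's inequality for Gaussian quadratic forms gives
\begin{align*}
\Prob(|\hat\Sigma_\orb-\Sigma_\orb|>CtR)&\le2\exp\big(-cn\min\{C^2t^2R^2|\orb|,\ CtR\sqrt{p_ap_b}\}\big)\\
&\le2e^{-2t\omega|\orb|}+2e^{-3tL_b-3t\sqrt{p_a}}
\end{align*}
for large $C$. Summed over these orbits, this is at most
\[
2\sum_l(el)^{-2t}+2\sum_b\sum_{a\le b}p_ae^{-3\sqrt{p_a}}(eb)^{-3t}\lesssim e^{-t}.
\]

Suppose next that $L_b>np_a$. The value $\Sigma_\orb$ occurs at least $p_b/p_a$ times in a row of $\Sigma$. So $\Sigma_\orb^2\le p_a/p_b\le L_b/(np_b)\le R^2$. By Cauchy--Schwarz, $|\hat\Sigma_\orb|\le\alpha_a\beta_\orb/n$, where
\[
\alpha_a^2=\sum_k|(X_k)_{T_a}|^2,\qquad \beta_\orb^2=\sum_k|J_\orb X_k|^2/|\orb|^2 .
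\]
These are squared norms of Gaussian vectors in $\R^{np_a}$, with covariances at most $I$ and $I/(p_ap_b)$. We have $L_a\le\omega p_a\le np_a<L_b$, and hence
\[
\Prob(\alpha_a^2>Ctnp_a)\le e^{-2tL_a},\qquad \Prob\big(\beta_\orb^2>CtL_b/(p_ap_b)\big)\le e^{-4tL_b}.
\]
For each $b$ there are at most $bL_b$ orbits of this kind. Summing the first bound over $a$ and the second over $\orb$ gives at most $Ce^{-t}$. Outside these events, $|\hat\Sigma_\orb|\le Ct\sqrt{L_b/(np_b)}\le CtR$.
\end{proof}

\begin{proof}[Gaussian lower bound]
Let $l$ attain the maximum in $\omega$. Put $L=\log(el)$, $o=o_l$ and $\delta=c\bar h(\omega/n)$. By \eqref{eq:Lb} with $b=1$, we have $o\le Lp_1$. We find $M$ invariant symmetric $0/1$ matrices $J$, with disjoint nonempty supports, such that
\[
\|J\|_F^2\le2o,\qquad \delta\|J\|\le\tfrac12,\qquad \log(eM)\gtrsim L .
\]

If $p_1\ge L^2$, take the indicators of $\orb\cup\orb^T$ for the $l$ smallest edge orbits. Then $M\ge l/2$ and $\delta\|J\|\le2c\sqrt{L/o}\cdot o/p_1\le2cL/\sqrt{p_1}\le2c$.

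If $p_1<L^2$, then $o<L^3$. Take the diagonal indicators of the $M\ge1$ node orbits of size at most $o$. The $l$ smallest edge orbits lie in products of these node orbits. So $l\le M^2o\le M^2L^3$, which implies $\log(eM)\gtrsim L$.

Now compare the covariance $I/2$ with the covariances $(I+\delta J)/2$. They are $\delta/2$ apart in the $\ell_\infty$ norm, and the divergences are at most $2n\delta^2o\le2c^2L$. Fano's method completes the proof.
\end{proof}

\begin{proof}[Sub-Gaussian upper bound]
Fix $T=T_a\cup T_b$ and consider the action on $\R^T$. An equivariant map $V_i\to\R^T$ is determined by one row from each node orbit. So $d_is_i\le2m_i$ for this action. Let $\xi=\PG(X_TX_T^T)$. By Lemma \ref{lem:block},
\[
\|\xi\|_F^2\le\sum_is_im_i\big(\|[X_T]_i\|^2/m_i\big)^2,\qquad \sum_is_im_i=|T| .
\]
By Lemmas \ref{lem:normalized} and \ref{lem:crude} and Minkowski's inequality, $\|\xi\|_F$ has $L_q$ norm at most $CK^2q\sqrt{|T|}$ for all $q\ge2$.

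We use Bernstein's inequality in Hilbert space \cite{PS}. It states that if i.i.d.\ centered vectors have lengths with $L_q$ norm at most $q$ for all $q\ge2$, then the average of $n$ of them has length at most $Ch(t/n)$ with probability at least $1-2e^{-t}$. With this probability, therefore,
\[
\|(\hat\Sigma-\Sigma)_{T\times T}\|_F\lesssim K^2\sqrt{|T|}\,h(t/n).
\]
Every entry indexed by $T_a\times T_b$ is repeated at least $|T|/2$ times, so its modulus is at most $CK^2h(t/n)$. A union bound over the $\kappa^2$ pairs $(a,b)$ and integration give $\Ex\|\hat\Sigma-\Sigma\|_\infty\lesssim K^2h(\log(e\kappa)/n)$.
\end{proof}

\begin{proof}[Sub-Gaussian lower bound]
Let $X_{T_a}=\eta_ag_a$, with independent Bernoulli variables $\eta_a$ and standard Gaussian vectors $g_a$. Under $P_0$ all the $\eta_a$ have mean $1/2$. Under $P_a$ the mean of $\eta_a$ alone is raised by $\delta=c\bar h(\log(e\kappa)/n)$. These laws are invariant and $\sqrt2$-sub-Gaussian. Their covariances are $\delta$ apart in the $\ell_\infty$ norm, and the divergences are at most $4n\delta^2$. Fano's method gives the lower bound $c\delta$.
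\end{proof}

\end{document}
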